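# Ask zeta functions of graphs: spanning trees, poles, and meromorphic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one explicit formula for the ask zeta functions of all graphs over all compact discrete valuation rings. It removes the restriction on the residue characteristic from the Uniformity Theorem of Rossmann and Voll. We use it to determine the local and global abscissae of convergence of class counting zeta functions of graphical groups, and we find all values that these take. We also prove that such a zeta function continues meromorphically to $\mathbf C$ if and only if the graph is a threshold graph. For this, we prove the part of the Rudnick–du Sautoy conjecture on Euler products that concerns continuation to $\mathbf C$.

## 1 Introduction

This article concerns average sizes of kernels of symmetric and antisymmetric matrices whose support is prescribed by a graph. Theorem A expresses these averages through a minimum spanning tree problem. Theorems C–D describe the resulting poles and abscissae. Theorems E–F decide when the associated Euler products continue to the whole plane.

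### 1.1 Ask zeta functions of graphs

Let $\Gamma=(V,E)$ be a graph with $n\ge1$ vertices and $m$ edges. Loops are allowed, parallel edges are not, and *simple* means loopless. Let $M^\pm(\Gamma)$ be the $\mathbf Z$-span of the matrices $e_{uv}\pm e_{vu}$ for edges $uv$ with $u\ne v$, and $e_{vv}$ for loops.

Let $\mathfrak O$ be a compact discrete valuation ring (DVR) with maximal ideal $\mathfrak P$, normalised valuation $\nu$, and residue field size $q$. The *ask zeta function* $\mathsf Z^\pm_{\Gamma,\mathfrak O}(T)$ is the power series whose $k$th coefficient is the average size of the kernel of an element of $M^\pm(\Gamma)\otimes\mathfrak O/\mathfrak P^k$.

**Uniformity.** Rossmann and Voll [RV1, Theorem A] found $W^\pm_\Gamma\in\mathbf Q(X,T)$ such that $\mathsf Z^\pm_{\Gamma,\mathfrak O}(T)=W_\Gamma^\pm(q,T)$. For the sign $+$ they require $q$ to be odd, and the statement fails otherwise. Their second proof [RV2] has the same restriction.

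For simple $\Gamma$, the zeta function counting conjugacy classes of the graphical groups $\mathbf G_\Gamma(\mathfrak O/\mathfrak P^k)$ is $W^-_\Gamma(q,q^{m-s})$ [RV1, Corollary B]. Over a number field $K$, the class counting zeta function is $\zeta_{\Gamma,K}(s-m)$, where
$$\zeta_{\Gamma,K}(s)=\prod_{\mathfrak p}W^-_\Gamma(q_{\mathfrak p},q_{\mathfrak p}^{-s}).$$
Here $\mathfrak p$ runs over the finite places of $K$ and $q_\mathfrak p$ is the norm of $\mathfrak p$.

**Known formulae.** Explicit formulae exist for cographs [RV1] and for reflexive graphs and joins [RV2]. For general simple graphs, Rossmann [Ro] determined the coefficient of $T$ in $W^-_\Gamma$. Carnevale, Prosperi, and Rossmann [CPR] showed that its degree $\eta(\Gamma)$ is the maximum of $1$ and the scattering number of $\Gamma$.

### 1.2 Results I: uniformity in all residue characteristics

Let $V_*=V\sqcup\{*\}$. An *animation* is a map $f\colon V\to V_*$ such that each $f(v)$ is $*$ or a neighbour of $v$. The term, and the idea of indexing minors by such maps, come from [RV2]. We call $f$ *admissible* if it has no cycle of even length. We write $o(f)$ for its number of cycles of length at least $3$.

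Let $\mathcal C_V=\{a\in\mathbf R^{V_*}:0\le a_v\le a_*\text{ for }v\in V\}$ and $\operatorname{supp}a=\{v:a_v<a_*\}$. For $e\in\mathbf N_0\cup\{\infty\}$, with $\infty\cdot0=0$, define
$$\varphi^e_\Gamma(a)=\min_{f\text{ admissible}}\Bigl(e\cdot o(f)+\sum_{v\in V}(a_{f(v)}-a_v)\Bigr),$$
$$W^{(e)}_\Gamma(X,T)=\sum_{a\in\mathcal C_V\cap\mathbf Z^{V_*}}(1-X^{-1})^{|\operatorname{supp}a|}\,X^{\varphi_\Gamma^e(a)}\,T^{a_*}.\tag{1.1}$$

**Theorem A (Uniformity).** *Let $\Gamma$ be a graph.*

1. *For every compact DVR $\mathfrak O$, we have $\mathsf Z^+_{\Gamma,\mathfrak O}(T)=W_\Gamma^{(\nu(2))}(q,T)$ and $\mathsf Z^-_{\Gamma,\mathfrak O}(T)=W_\Gamma^{(\infty)}(q,T)$.*
2. *Each $W^{(e)}_\Gamma$ lies in $\mathbf Q(X,T)$, and $\sum_{e<\infty}W_\Gamma^{(e)}Y^e$ lies in $\mathbf Q(X,T,Y)$.*
3. *Let $\Gamma^\circ$ arise from $\Gamma$ by deleting every edge all of whose endpoints carry loops. If $\Gamma^\circ$ is bipartite, then $W^{(e)}_\Gamma$ is independent of $e$. Otherwise, for each $q>1$, the series $W^{(e)}_\Gamma(q,T)$ are pairwise distinct.*

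Thus $W^+_\Gamma=W^{(0)}_\Gamma$ and $W^-_\Gamma=W^{(\infty)}_\Gamma$. Proposition 2.3 turns (1.1) into a finite sum over an index set that depends only on $V$, as requested in [RV1, Question 1.8(iii)].

**Corollary B (Non-negativity).** *Let $\Gamma$ be simple and $k\ge0$. The class number of $\mathbf G_\Gamma(\mathfrak O/\mathfrak P^k)$ is a polynomial in $q-1$ with non-negative integer coefficients. All poles of $W^-_\Gamma(q,q^{m-s})$ have real part at least $1$.*

This answers [RV1, Question 1.7]. The first claim was known for cographs [RV1, Theorem E] and for $k=1$ [Ro].

### 1.3 Results II: poles and abscissae

Let $\Gamma$ be simple. Call $x\in\mathbf R^E$ *feasible* if it is a convex combination of incidence vectors of forests and $\deg_x(v):=\sum_{uv\in E}x_{uv}\le2$ for all $v$. Writing $x(E)$ for the sum of the entries of $x$, let
$$\rho(\Gamma)=n-\max\{x(E):x\text{ feasible}\}.$$
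Restricting to integral $x$ gives the least number $\operatorname{pp}(\Gamma)$ of paths that partition $V$. So $\rho$ is a relaxation of $\operatorname{pp}$ in the style of Held and Karp [HK]. Let $\delta_k(\Gamma)$ be the maximum of $\varphi^\infty_\Gamma(a)$ over the lattice points $a\in\mathcal C_V$ with $a_*=k$.

**Theorem C (Abscissae).** *Let $\Gamma$ be simple.*

1. *For every $q\ge2$, the abscissa of convergence of $W_\Gamma^-(q,q^{-s})$ is $\rho(\Gamma)$, and it is a pole.*
2. *For every number field $K$, the abscissa of convergence of $\zeta_{\Gamma,K}(s)$ is*
$$\alpha^\circ(\Gamma)=\max_{1\le k\le2^n}\frac{\delta_k(\Gamma)+1}{k}.$$
3. *We have $2\le\eta(\Gamma)+1\le\alpha^\circ(\Gamma)\le\rho(\Gamma)+1\le\operatorname{pp}(\Gamma)+1$.*

The abscissa $\alpha(\Gamma)$ of [RV1] is $m+\alpha^\circ(\Gamma)$, so this answers [RV1, Question 1.9] for abscissae and rightmost poles. For forests, cographs, and graphs with a Hamiltonian path, $\eta=\operatorname{pp}$ (see [Ju] and [CPR, §1]). For these graphs, $\alpha(\Gamma)=m+\operatorname{pp}(\Gamma)+1$.

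Question 1.8(i)–(ii) of [RV1] asks whether $\alpha(\Gamma)$ is always an integer and whether real parts of local poles are always half-integers. Both answers are negative.

**Theorem D (The range of the abscissae).** *Let $\Gamma$ range over simple graphs.*

1. *The values of $\rho(\Gamma)$ are exactly the rational numbers $\ge1$.*
2. *The values of $\alpha^\circ(\Gamma)$ are exactly the rational numbers $\ge2$.*
3. *Among graphs on $n$ vertices, the largest denominator of the real part of a pole of $W^-_\Gamma(q,q^{-s})$ lies between $2^{\lfloor(n-1)/7\rfloor}$ and $2^n$.*

### 1.4 Results III: threshold graphs and Euler products

A rational function is of *Riemann type* if it is a finite product of factors $(1-X^AT^B)^{\pm1}$ with $A\in\mathbf Z$ and $B\ge1$. A simple graph is a *threshold graph* if it has no induced $2\mathrm K_2$, $\mathrm P_4$, or $\mathrm C_4$.

**Theorem E (Threshold graphs).** *For a simple graph $\Gamma$ and a number field $K$, the following are equivalent.*

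- (a) *$\Gamma$ is a threshold graph.*
- (b) *$W^-_\Gamma$ is of Riemann type.*
- (c) *$\zeta_{\Gamma,K}(s)$ continues meromorphically to $\mathbf C$.*

The implications (a)⇒(b)⇒(c) are due to Rossmann and Voll. The implication (b)⇒(a) is their Question 10.5. They related (c)⇒(b) to a conjecture of Rudnick and du Sautoy [dSW, Conjecture 1.11], a bivariate version of a theorem of Estermann [Es]. We prove the required part of that conjecture.

**Theorem F (Euler products).** *Let $K$ be a number field and let $N\in\mathbf Z[X^{\pm1},T]$ satisfy $N(X,0)=1$. Then $\prod_\mathfrak pN(q_\mathfrak p,q_\mathfrak p^{-s})$ continues meromorphically to $\mathbf C$ if and only if $N$ is of Riemann type.*

*More precisely, suppose that $N\ne1$ is coprime to every $1-X^AT^B$. Let $\beta$ be the largest ratio $A/B$ over the monomials $X^AT^B\neq1$ of $N$. Then the product does not continue meromorphically to the union of $\{\operatorname{Re}s>\beta\}$ and a neighbourhood of $\beta$.*

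Earlier work for $K=\mathbf Q$ [dSG, dSW, BS] obstructs continuation by finding zeros or poles that accumulate on the line $\operatorname{Re}s=\beta$. Bhowmik and Schlage-Puchta [BS, Theorem 1] showed that there is a class of products for which no such accumulation occurs. We instead study asymptotic expansions at $s=\beta$. The conjecture also predicts that the whole line is a natural boundary. We do not prove that.

### 1.5 Outline and notation

Section 2 proves Theorem A and Corollary B. Sections 3 and 4 prove Theorems C and D. Section 5 proves Theorem E, using Theorem F, and answers [RV1, Question 10.2]. Section 6 proves Theorem F and is independent of the rest.

We write $\oplus$ and $\vee$ for disjoint unions and joins, $\bullet$ for a single vertex, and $\Gamma[S]$ for an induced subgraph. In §§3–5, graphs are simple, $\varphi=\varphi^\infty_\Gamma$, and $W_\Gamma=W^-_\Gamma=\sum_kw_k(X)T^k$.

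## 2 Uniformity

Let $\Gamma_*$ be obtained from $\Gamma$ by joining $*$ to every vertex. Given $a\in\mathcal C_V$, give each edge $uv$ of $\Gamma_*$ the weight $a_u+a_v$. If an animation $f$ has no $2$-cycle, then $B(f)=\{vf(v):v\in V\}$ consists of $n$ edges, and
$$\sum_{v\in V}(a_{f(v)}-a_v)=\operatorname{wt}(B(f))-2\sum_{v\in V}a_v.\tag{2.1}$$

### 2.1 Minors

Let $(b_v)_{v\in V}$ be the standard basis. Given ring elements $x=(x_v)_{v\in V_*}$, let $C^\pm(x)$ be the matrix with one row for each edge of $\Gamma_*$. The row is $x_ub_v\pm x_vb_u$ for a non-loop $uv\in E$, it is $x_vb_v$ for a loop, and it is $x_*b_v$ for the edge $v*$. The following is a version of the description of minors in [RV2].

**Lemma 2.1.** *The maximal minor of $C^\pm(x)$ on a set $B$ of rows vanishes unless $B=B(f)$ for an admissible $f$, where $o(f)=0$ if the sign is $-$. For such $f$, it equals $\pm2^{o(f)}\prod_{v\in V}x_{f(v)}$.*

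*Proof.* A non-zero term of the Leibniz expansion matches each $v\in V$ with an edge $vf(v)\in B$. Hence $B=B(f)$ for an animation $f$ without $2$-cycles.

The row matched with $v$ involves only the columns $v$ and $f(v)$, so the submatrix is block triangular. A vertex on no cycle of length $\ge3$ gives the block $\pm x_{f(v)}$. A cycle of length $\ell\ge3$ gives a block of determinant $\pm(1-(-\epsilon)^\ell)\prod x_{f(v)}$, where $\epsilon=\pm1$ is the sign in $C^\pm$. The factor $1-(-\epsilon)^\ell$ is $2$ if $\epsilon=1$ and $\ell$ is odd, and $0$ otherwise. ∎

### 2.2 Proof of Theorem A

**Part (1).** Let $R=\mathfrak O/\mathfrak P^k$ and $M=M^\pm(\Gamma)\otimes R$. Counting pairs $(\bar x,A)$ with $\bar xA=0$ shows that the average size of the kernel is $\sum_{\bar x\in R^V}|\bar xM|^{-1}$.

Lift $\bar x$ to $x\in\mathfrak O^V$ with $a_v:=\nu(x_v)\le k$, and choose $x_*$ of valuation $a_*=k$. The preimage of $\bar xM$ in $\mathfrak O^V$ is the row span of $C^\pm(x)$. Its index is $q$ raised to the least valuation of a maximal minor. By Lemma 2.1,
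$$|\bar xM|^{-1}=q^{\varphi^e_\Gamma(a)-\sum_v(k-a_v)},$$
where $e=\nu(2)$ for the sign $+$ and $e=\infty$ for the sign $-$. Exactly $(1-q^{-1})^{|\operatorname{supp}a|}q^{\sum_v(k-a_v)}$ vectors $\bar x$ give rise to $a$. Summing over $a$ gives (1.1).

**Part (2).** Order the admissible animations. Partition the pairs $(a,e)\in\mathcal C_V\times\mathbf R_{\ge0}$ according to $\operatorname{supp}a$ and the first animation that attains $\varphi^e_\Gamma(a)$. Each part is defined by finitely many homogeneous rational linear inequalities, strict or not.

The lattice point generating function of a part is therefore rational. Its denominator is a product of factors $1-z^r$ for non-zero lattice points $r$ in the closure of the part [St, §4.5]. On each part, $\varphi^e_\Gamma(a)$ is linear in $(a,e)$.

Every such $r$ has $(a_*,e)\ne(0,0)$. Monomial substitution thus shows that $\sum_eW^{(e)}_\Gamma Y^e$ is rational, and hence so is each coefficient. For $e=\infty$, argue in the same way without the last coordinate.

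**Part (3).** Clearly $\varphi^e\le\varphi^{e+1}\le\varphi^\infty$.

Suppose that $\Gamma^\circ$ is bipartite. Each cycle of length $\ge3$ of an admissible $f$ then contains an edge $uv$ with loops at both ends, say with $a_u\le a_v$. Reversing the cycle does not change (2.1), so assume $f(u)=v$. Redefining $f(u)=u$ destroys the cycle and does not increase (2.1). Repeating this gives $\varphi^0=\varphi^\infty$.

Otherwise, let $Q$ be a shortest odd cycle of $\Gamma^\circ$. It has no chord in $\Gamma^\circ$. Let $a$ be $1$ on the looped vertices of $Q$, $0$ on its other vertices, and $2$ on the rest of $V_*$. The edges of $Q$ have weight at most $1$. All other edges of $\Gamma_*$ that meet $Q$ have weight at least $2$.

Let $f$ attain $\varphi^\infty(a)$. The edges $vf(v)$ for $v\in Q$ are distinct, and they do not all belong to $Q$ since $o(f)=0$. Redefining $f$ on $Q$ as a rotation gives an admissible animation of smaller weight. Hence $\varphi^0(a)<\varphi^\infty(a)$.

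Fix $e<\infty$. Since $\varphi^e\le\varphi^0+ne$, a large integer multiple $a'$ of $a$ has $\varphi^e(a')<\varphi^\infty(a')$. If $\varphi^e(a')=\varphi^{e+1}(a')$, then a minimiser for $e+1$ would have $o(f)=0$, giving $\varphi^e(a')=\varphi^\infty(a')$. So $\varphi^e(a')<\varphi^{e+1}(a')$. All summands of (1.1) have positive coefficients at $X=q$, and the claim follows. ∎

**Example 2.2.** For the triangle and $a_1\le a_2\le a_3$, we have $\varphi^e(a)=\min(e,\,a_*+a_1-a_2-a_3)$. For $e=0$, the coefficient of $T$ in (1.1) is $5-6X^{-1}+3X^{-2}-X^{-3}$, as computed in [RV1, §6.4].

### 2.3 A finite formula

The hyperplanes $a_v=0$ and $a_u+a_v=a_w+a_z$, for $u,v,w,z\in V_*$, cut $\mathcal C_V$ into a finite set $\mathcal F_V$ of relatively open cones. Each $F\in\mathcal F_V$ determines a support and a weak order on the edges of $\Gamma_*$. Let $Z_F(z)$ be the rational function that enumerates the lattice points of $F$.

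By Lemma 2.1, the relevant sets $B(f)$ are the bases of the row matroid of $C^\pm(1,\dots,1)$ over $\mathbf Q$. For simple $\Gamma$ and the sign $-$, they are the spanning trees of $\Gamma_*$. The greedy algorithm yields a basis that has minimum weight for all $a\in F$ at once. Let $d_F^\pm(v)$ be the degree of $v$ in that basis, with loops counted twice.

**Proposition 2.3.** *For every graph on $V$,*
$$W^\pm_\Gamma=\sum_{F\in\mathcal F_V}(1-X^{-1})^{|\operatorname{supp}F|}\,Z_F\Bigl(\bigl(X^{d^\pm_F(v)-2}\bigr)_{v\in V},\,X^{d^\pm_F(*)}T\Bigr).$$
*If $\Gamma$ is simple, then $W^-_\Gamma$ is an element of $\mathbf Z[X^{\pm1},T]$ divided by a product of factors $1-X^{\varphi^\infty(a)}T^{a_*}$. Here each $a\in\mathcal C_V$ is a lattice point with $1\le a_*\le2^n$, and either $a=(1,\dots,1)$ or some $a_v$ is zero.*

*Proof.* The formula follows from (1.1) and (2.1). For simple $\Gamma$, we only need the facets of $\mathcal C_V$ and the hyperplanes with $u\ne v$ and $w\ne z$. Their normals have at most four non-zero entries, all $\pm1$.

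Each ray of the resulting fan is cut out by $n$ of these hyperplanes. By Cramer's rule and Hadamard's inequality, its primitive generator has entries at most $2^n$. Finally, all the hyperplanes other than $a_v=0$ contain $(1,\dots,1)$. ∎

*Proof of Corollary B.* Let $a_*=k$. If $f$ is admissible, then at most $m$ vertices have $f(v)\ne*$. Hence $\sum_va_{f(v)}\ge(n-m)k$, so
$$mk+\varphi^\infty(a)\ge\sum_v(k-a_v).\tag{2.2}$$
For lattice points, the right-hand side is at least $|\operatorname{supp}a|$. The class number is
$$\sum_{a_*=k}(q-1)^{|\operatorname{supp}a|}\,q^{\,mk+\varphi^\infty(a)-|\operatorname{supp}a|},$$
and the first claim follows.

Each pole has real part $m+\varphi^\infty(a)/a_*$ for some $a$ as in Proposition 2.3. By (2.2), this is at least $1$ if some $a_v=0$. For $a=(1,\dots,1)$ it equals $m$. If $m=0$, then $W^-_\Gamma=1/(1-X^nT)$. ∎

## 3 Abscissae and fractional path partitions

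By (2.1), $\varphi(a)$ is the minimum weight of a spanning tree of $\Gamma_*$ minus $2\sum_{v\in V}a_v$. We maximise this function by linear programming duality.

We use Edmonds's theorem [Ed]. It states that the convex hull of the forests of a graph consists of the $x\ge0$ whose sum over the edges inside each non-empty vertex set $S$ is at most $|S|-1$. The convex hull of the spanning trees is the face on which equality holds for the full vertex set.

For $a\in\mathcal C_V$ with $a_*=1$, let
$$\psi(a)=n-2\sum_{v\in V}a_v-\max_{F\subset E\text{ a forest}}\ \sum_{uv\in F}(1-a_u-a_v).$$

**Lemma 3.1.** *If $a_*=1$, then $\psi(a)\le\varphi(a)\le\rho(\Gamma)$. Equality holds throughout for some $a$.*

*Proof.* A spanning tree of $\Gamma_*$ consists of a forest $F\subset E$ and $n-|F|$ edges at $*$. The latter have weight at least $1$. This gives $\psi\le\varphi$.

Let $x$ be feasible. Extend it to a vector $y$ on $\Gamma_*$ by $y_{v*}=1-\deg_x(v)/2$. For $S\subset V$, the sum of $y$ over the edges inside $S\cup\{*\}$ is at most $|S|$, with equality for $S=V$. So $y$ is a convex combination of spanning trees. Since $\deg_y(v)\le2$ for $v\in V$,
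$$\varphi(a)\le\deg_y(*)+\sum_{v\in V}(\deg_y(v)-2)a_v\le\deg_y(*)=n-x(E).$$

Finally, dualise the constraints $\deg_x(v)\le2$ with multipliers $a_v\ge0$. This gives $\rho(\Gamma)=\max_{a\ge0}\psi(a)$. Replacing an entry $a_v>1$ by $1$ does not decrease $\psi$, so the maximum is attained in $\mathcal C_V$. ∎

*Proof of Theorem C.* By (1.1), for $q\ge2$,
$$2^{-n}q^{\delta_k}\le w_k(q)\le(k+1)^nq^{\delta_k}.\tag{3.1}$$
By Lemma 3.1 and homogeneity, $\delta_k\le\rho k$. The function $\varphi$ is linear on each cone of the fan in the proof of Proposition 2.3, so $\varphi(a)/a_*$ attains its maximum on a ray. Hence $\delta_k=\rho k$ for all multiples $k$ of some $k_0\le2^n$. Part (1) follows from (3.1) and Pringsheim's theorem.

For $k\ge k_0$, we have $(\delta_k+1)/k\le\rho+1/k_0$, with equality at $k_0$. So $\alpha^\circ$ is the maximum of $(\delta_k+1)/k$ over all $k\ge1$.

For real $s$, the series $\zeta_{\Gamma,K}(s)$ converges if and only if $\sum_\mathfrak p\sum_{k\ge1}w_k(q_\mathfrak p)q_\mathfrak p^{-ks}$ does. By (3.1), this sum diverges at $s=\alpha^\circ$. At $s=\alpha^\circ+\varepsilon$, it is at most $\sum_\mathfrak p\sum_{k\ge1}(k+1)^nq_\mathfrak p^{-1-k\varepsilon}<\infty$. This proves (2).

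For (3), use $\delta_k\le\rho k$ and $\eta=\delta_1\ge\psi(0,\dots,0;1)\ge1$. ∎

## 4 Graphs with prescribed poles

We build graphs whose optimal primal and dual solutions follow orbits of the tent map.

### 4.1 Rings of pentagons

For $j\in\mathbf Z/L\mathbf Z$, take disjoint $5$-cycles $u_jv_js_jw_js_j'$. Connect the $j$th cycle to the next by a *link* of one of three types.

- **Type A.** Join $w_j$ to $u_{j+1}$ and $v_{j+1}$.
- **Type B.** Add a vertex $h_j$ adjacent to $w_j$, $u_{j+1}$, $v_{j+1}$, and a new leaf.
- **Type C.** Proceed as for type B, but join $w_j$ to a second new leaf instead of to $h_j$.

Assume that some link has type C, or that $L\ge3$ and some link has type B. Suppose that $p_j\in[0,\frac12]$ and $t_j\in[0,1]$ satisfy the following conditions, according to the type of the $j$th link.

| Type | Primal condition | Dual condition | Contribution |
|---|---|---|---|
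| A | $p_{j+1}=(1-p_j)/2$ | $t_{j+1}=2-2t_j$ | $p_j$ |
| B | $p_{j+1}=p_j/2$ | $t_{j+1}=2t_j$ | $1$ |
| C | $p_{j+1}=1/2$ | $t_j=1$ | $1+p_j$ |

Define $a$ by $a_*=1$, $a_{u_j}=a_{v_j}=t_j/2$, $a_{w_j}=t_j$, $a_{h_j}=1-t_{j+1}/2$, and $a=0$ elsewhere.

**Lemma 4.1.** *For this graph, $\rho=\varphi(a)$, and this number is the sum of the contributions of the links.*

*Proof.* Define $x$ to be:

- $1-p_j$ on $u_jv_j$, and $(1+p_j)/2$ on $s_jw_j$ and $w_js_j'$;
- $1$ on $v_js_j$, on $s_j'u_j$, and on the pendant edge at $h_j$;
- $p_{j+1}$ on the two edges of the $j$th link that end in $u_{j+1}$ and $v_{j+1}$;
- $1-p_j$ on the edge at $w_j$ of the $j$th link, if that link has type B or C.

The primal conditions give $\deg_x=2$ at all $u_j,v_j,w_j,h_j$. Elsewhere $\deg_x\le2$.

*Feasibility.* On each pentagon, $x$ is a convex combination of the three paths that omit $u_jv_j$, $s_jw_j$, or $w_js_j'$. Contract the pentagons and merge parallel edges, adding their $x$-values. All resulting values are at most $1$.

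If type C occurs, the result is a forest. Otherwise it is a cycle with pendant edges. In that case a link of type B gives two edges of the cycle whose values $1-p_j$ and $2p_{j+1}$ sum to $1$, so Edmonds's inequalities hold.

In both cases, $x$ is a convex combination of forests of the contracted multigraph. Such a forest, together with a path in each pentagon, is a forest of $\Gamma$. Hence $x$ is feasible.

*Optimality.* Let $c_{uv}=1-a_u-a_v$. On the $j$th pentagon, $c$ equals $1-t_j\ge0$ on the three edges that may be omitted, and $1-t_j/2$ on the other two. It is non-negative on the pendant edge at $h_j$. By the dual conditions, it vanishes on all other link edges.

A forest omits an edge of each pentagon, so its $c$-weight is at most $\sum c_{uv}x_{uv}$. Since $a_v=0$ whenever $\deg_x(v)<2$,
$$\psi(a)\ge n-x(E)+\sum_va_v(\deg_x(v)-2)=n-x(E)\ge\rho.$$
By Lemma 3.1, $\rho=\varphi(a)=n-x(E)$. The $j$th pentagon and the $j$th link together add the listed contribution to $n-x(E)$. ∎

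Call $\Gamma$ *$D$-exact* if $\rho(\Gamma)$ has denominator exactly $D$ and $\delta_D=\rho D$.

**Powers of two.** Give the links $1,\dots,L-1$ type B and the link $L$ type C. Take $p_j=2^{-j}$ and $t_j=2^{j-L}$ for $1\le j\le L$. This graph has $7L+1$ vertices and
$$\rho=L+2^{-L}.\tag{4.1}$$
Since $2^La$ is integral, the graph is $2^L$-exact.

**Odd denominators.** Let $L\ge3$ and $D=2^L-1$. Give the links $1,\dots,L-2$ type B and the last two links type A. Take
$$p_j=\frac{2^{L-1-j}}D,\quad t_j=\frac{2^j}D\quad(1\le j<L),\qquad p_L=\frac{2^{L-1}-1}D,\quad t_L=\frac{2^L-2}D.$$
Then $\rho=L-2+2^{L-1}/D$ and $Da$ is integral, so this graph is $D$-exact.

### 4.2 Proof of Theorem D

Part (3) follows from Proposition 2.3 and (4.1), after adding isolated vertices. By Theorem C, $\rho\ge1$ and $\alpha^\circ\ge2$ are rational. It remains to realise all such values.

**Values modulo $1$.** The function $\varphi$ is additive over disjoint unions, and hence so are $\delta_k$ and $\rho$. If $D$ and $D'$ are coprime, the union of a $D$-exact and a $D'$-exact graph is therefore $DD'$-exact. Every positive integer divides some $2^L(2^{L'}-1)$, and hence divides some $D$ for which a $D$-exact graph $\Gamma$ exists.

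Let $r\Gamma$ be the union of $r\ge D$ copies of $\Gamma$, and write $\rho$ and $\delta_k$ for the invariants of $\Gamma$. For $1\le k<D$, the number $\rho k$ is not an integer. So $\delta_k\le\rho k-1/D$, and $(r\delta_k+1)/k\le r\rho$. For $k\ge D$, we have $(r\delta_k+1)/k\le r\rho+1/D$, with equality at $k=D$. Thus
$$\rho(r\Gamma)=r\rho,\qquad\alpha^\circ(r\Gamma)=r\rho+1/D.\tag{4.2}$$
As $r$ varies, each of these runs through all of $\frac1D\mathbf Z/\mathbf Z$.

**Integer shifts.** Adding an isolated vertex increases $\rho$ and $\alpha^\circ$ by $1$. By the join formula [RV2, Theorem A],
$$W_{\Gamma\vee\bullet}(X,T)=\frac{1-X^{-1}T}{1-XT}\,W_\Gamma(X,X^{-1}T).$$
At $X=q$, both factors have non-negative coefficients and constant term $1$. The abscissa of their product is therefore the larger of their abscissae, locally and globally. Hence
$$\rho(\Gamma\vee\bullet)=\max(1,\rho(\Gamma)-1),\qquad\alpha^\circ(\Gamma\vee\bullet)=\max(2,\alpha^\circ(\Gamma)-1).$$
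These two operations move a value with the right residue to any prescribed target in the stated range. ∎

**Example 4.2.** The *net* is a triangle with a leaf attached to each vertex. Let $x=\frac12$ on the triangle and $x=1$ on the pendant edges. Let $a=\frac12$ on the triangle and $a=0$ on the leaves. Lemma 3.1 shows that the net is $2$-exact with $\rho=\frac32$. This explains the factor $1-X^3T^2$ in [RV1, Example 7.5].

By (4.2), the union of two nets has $\alpha(\Gamma)=12+\frac72$. By (4.1), a graph on $15$ vertices has a pole at $\frac94$.

## 5 Threshold graphs

We show that $W_\Gamma$ counts the obstructions to being a threshold graph. Put $X=e^t$ and regard $W_\Gamma$ as an element of $\mathbf Q[\![t,T]\!]$. Let $\Lambda_\Gamma(T)$ be the coefficient of $t^4$ in $\log W_\Gamma$. For the graph without vertices, $W=1/(1-T)$.

### 5.1 Locality

**Lemma 5.1.** *We have $\Lambda_\Gamma=\sum_{S\subset V,\,|S|\le4}\ \sum_{S'\subset S}(-1)^{|S\setminus S'|}\Lambda_{\Gamma[S']}$.*

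*Proof.* Call a function from subsets of $V$ to $\mathbf Q[\![t,T]\!]$ *local* if it has the form $S\mapsto\sum_{S'\subset S}g(S')$ with $t^{|S'|}\mid g(S')$. Sums and products of local functions are local.

Consider $\Gamma[S]$ and a lattice point $a$ with support $U\subset S$. In the definition of $\varphi$, we may assume that $f$ takes values in $U\cup\{*\}$, since redirecting any other value to $*$ costs nothing. The values of $f$ on $S\setminus U$ can then be chosen independently. Hence
$$\varphi_{\Gamma[S]}(a)=\varphi_{\Gamma[U]}(a)-\sum_{w\in S\setminus U}h_w,$$
where $h_w$ is the largest of $0$ and the numbers $a_*-a_u$ for neighbours $u\in U$ of $w$.

In (1.1), write $X^{-h_w}=1+(X^{-h_w}-1)$ and expand. Both $1-X^{-1}$ and $X^{-h_w}-1$ are divisible by $t$, so $S\mapsto W_{\Gamma[S]}$ is local. The logarithmic series converges $T$-adically, so $S\mapsto\log W_{\Gamma[S]}$ is local too. Only sets of size at most $4$ contribute to its coefficient of $t^4$. Möbius inversion gives the formula. ∎

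Let $\kappa(\Gamma)=[T^2]\Lambda_\Gamma-8[T]\Lambda_\Gamma$, where $[T^r]$ extracts a coefficient. If $W_\Gamma=\prod(1-X^AT^B)^{-e_{A,B}}$ is a finite product, then
$$\Lambda_\Gamma=\sum_Bm_B\sum_{r\ge1}r^3T^{Br},\qquad m_B=\frac1{24}\sum_Ae_{A,B}A^4,\qquad\kappa(\Gamma)=m_2.\tag{5.1}$$

**Proposition 5.2.** *The function $\Lambda_\Gamma$ is rational, with no finite pole other than $T=1$. Moreover, counting induced subgraphs,*
$$\kappa(\Gamma)=-4\cdot\#\mathrm C_4-4\cdot\#(2\mathrm K_2)-2\cdot\#\mathrm P_4.$$

*Proof.* For graphs on at most four vertices, the denominator of $W_\Gamma$ is a product of factors $1-X^AT$ [RV1, Table 1]. Also $W_\Gamma(1,T)=1/(1-T)$ by (1.1). So $\Lambda_\Gamma\in\mathbf Q[T,(1-T)^{-1}]$ for these graphs, and by Lemma 5.1 for all graphs.

For a threshold graph, $W_\Gamma$ is a product of factors $(1-X^AT)^{\pm1}$ [RV1, Theorem 8.18], so $\kappa=0$ by (5.1). All graphs on at most three vertices are threshold graphs. Lemma 5.1 thus gives $\kappa(\Gamma)=\sum_{|S|=4}\kappa(\Gamma[S])$.

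By definition, $\kappa$ is the coefficient of $t^4$ in
$$w_2(X)-\tfrac12\bigl(w_1(X)^2+w_1(X^2)\bigr).$$
By [RV1, Table 1], this Laurent polynomial equals

- $-X^{-6}(X-1)^4(X+1)^2$ for $\mathrm C_4$,
- $-X^{-4}(X-1)^4(X+1)^2$ for $2\mathrm K_2$, and
- $-X^{-4}(X-1)^4(X+1)$ for $\mathrm P_4$.

The coefficients of $t^4$ are $-4$, $-4$, and $-2$. ∎

### 5.2 Proof of Theorem E

The implication (a)⇒(b) is [RV1, Theorem 8.18]. The equivalence of (b) and (c) is Theorem F, applied to the numerator in Proposition 2.3.

Assume (b), and consider (5.1). Suppose that some $m_B$ with $B\ge2$ is non-zero, and take the largest such $B$. Then $\Lambda_\Gamma$ has a pole at the primitive $B$th roots of unity, contrary to Proposition 5.2. Hence $\kappa(\Gamma)=m_2=0$, and $\Gamma$ has no induced $\mathrm C_4$, $2\mathrm K_2$, or $\mathrm P_4$. ∎

**Remark 5.3 (Complements).** The function $W_\Gamma$ does not determine that of the complement, so [RV1, Question 10.2] has a negative answer.

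Let $\Delta$ be $\mathrm K_4$ minus an edge. By [RV1, Table 1], $W_{\mathrm C_4}+W_{\mathrm K_4}=2W_\Delta$. For two graphs with the same number of vertices, the join formula depends only on the sum of their functions. So
$$(\mathrm C_4\oplus\bullet)\vee(\mathrm K_4\oplus\bullet)\qquad\text{and}\qquad(\Delta\oplus\bullet)\vee(\Delta\oplus\bullet)$$
have the same function $W$. For their complements, [RV1, Table 2] shows that $w_1$ has leading term $2X\cdot X^3$ and $X^2\cdot X^2$, respectively.

## 6 Euler products

We prove Theorem F. A function of Riemann type gives a finite product of functions $\zeta_K(Bs-A)^{\pm1}$. The irreducible factors of $1-X^AT^B$ are, up to units, of Riemann type. After dividing by such factors, it thus suffices to prove the second assertion.

### 6.1 Setup

Write $\beta=A/d$ with $d\ge1$. Substitute $X=u^{-d}$ and $T=u^Az$, and shift $s$ by $\beta$. We obtain $N(u,z)\in\mathbf Z[u,z]$ with $N(u,0)=1$, and the product becomes
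$$Z(s)=\prod_\mathfrak pN(u_\mathfrak p,q_\mathfrak p^{-s}),\qquad u_\mathfrak p=q_\mathfrak p^{-1/d}.$$
The polynomial $N_0(z)=N(0,z)$ is not constant. By coprimality, $N(u,\omega)\not\equiv0$ for each root of unity $\omega$.

*We assume that $Z$ is meromorphic on $\operatorname{Re}s>0$ and near $0$, and we derive a contradiction.*

Write
$$\log N=\sum_{j\ge0}u^jg_j(z)=\sum_{j\ge0,\,n\ge1}c_{j,n}u^jz^n,\qquad P(x)=\sum_\mathfrak pq_\mathfrak p^{-x}.$$
Then
$$P'(x)=\sum_{r\ge1}\mu(r)\frac{\zeta_K'}{\zeta_K}(rx)\tag{6.1}$$
is meromorphic on $\operatorname{Re}x>0$ and decays exponentially as $\operatorname{Re}x\to\infty$. Its poles are simple. They have the form $\varrho/r$, where $\varrho$ is a zero or pole of $\zeta_K$ with $0<\operatorname{Re}\varrho\le1$.

### 6.2 Case 1: $N_0$ has a root in the open unit disc

For $K=\mathbf Q$, this case goes back to [dSG]. We have $|c_{j,n}|\le C^n$, and $c_{j,n}=0$ for $j>Cn$. Given $\varepsilon>0$, for large $Q$ the identity
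$$\frac{Z'}Z(s)=\sum_{q_\mathfrak p\le Q}\partial_s\log N(u_\mathfrak p,q_\mathfrak p^{-s})+\sum_{j,n}nc_{j,n}P'_{>Q}(j/d+ns)$$
therefore holds on $\operatorname{Re}s>\varepsilon$. Here $P_{>Q}$ omits the places with $q_\mathfrak p\le Q$, and the factors with $q_\mathfrak p>Q$ have no zeros in this half-plane. The first sum has positive residues. So each zero of a local factor in $\operatorname{Re}s>0$ is a pole of $Z'/Z$, unless it has the form $(\varrho/r-j/d)/n$.

Choose a Puiseux branch $w(u)$ of $N(u,e^{-w})=0$ with $\operatorname{Re}w(0)>0$. For large $q_\mathfrak p$, the zeros $s_\mathfrak p=w(u_\mathfrak p)/\log q_\mathfrak p$ lie in a sector $|\operatorname{Im}s|\le C'\operatorname{Re}s$. Their real parts decrease strictly to $0$ as $q_\mathfrak p$ grows. For small $\varepsilon$, at least $e^{c/\varepsilon}$ distinct ones have real part greater than $\varepsilon$, for some $c>0$.

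A point $(\varrho/r-j/d)/n$ of this sector with real part greater than $\varepsilon$ has $|\operatorname{Im}\varrho|\le C'$, $rn\le1/\varepsilon$, and $j\le d$. There are only $O(\varepsilon^{-2})$ such points. So poles of $Z'/Z$ accumulate at $0$, a contradiction.

### 6.3 Expansions along a ray

In the remaining cases, all roots of $N_0$ are roots of unity, by Kronecker's theorem. The Euler product of $N_0$ is then a finite product of functions $\zeta_K(ns)^{\pm1}$. We divide $Z$ by it and let $\Phi(s)=sZ'(s)/Z(s)$ for the quotient. By assumption, $\Phi$ is holomorphic at $0$.

For $j\ge1$, the function $g_j$ is rational and its poles are roots of $N_0$. Each root $\omega$ of $N_0$ is a pole of some $g_j$. Otherwise all coefficients of $N/N_0=\exp\sum_{j\ge1}u^jg_j$ would be regular at $\omega$, forcing $N(u,\omega)\equiv0$.

Put
$$G(u,w)=w\,\partial_w\log\frac{N(u,e^{-w})}{N_0(e^{-w})},\qquad h_j(y)=yP'(j/d+y).$$
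Each $h_j$ with $j\ge1$ is holomorphic at $0$. A subscript ${>}J$ indicates removal of the Taylor polynomial of degree $J$ in $u$. For $J>d$, we have
$$\Phi(s)=\sum_{j=1}^J\sum_{n\ge1}c_{j,n}h_j(ns)+\sum_\mathfrak pG_{>J}(u_\mathfrak p,s\log q_\mathfrak p).\tag{6.2}$$
This holds for large $\operatorname{Re}s$. It extends to $\operatorname{Re}s>0$, where all the sums converge locally uniformly to meromorphic functions.

Let $\Sigma$ be the sector $|\arg w|\le\pi/4$. Fix a ray $\arg s=\theta$ in $\Sigma$ that avoids the poles of all $h_j$. Only countably many directions are excluded. An *expansion* means an asymptotic expansion $\sum_{r\ge r_0}a_rs^r$ in integer powers, as $s\to0$ along this ray.

The next lemma is the standard Mellin analysis of harmonic sums; cf. [FGD].

**Lemma 6.1.** *For $j\ge1$, the sum $\sum_nc_{j,n}h_j(ns)$ has an expansion. Suppose that $g_j$ is regular at $1$, and write $g_j(e^{-w})=\sum\gamma_{j,r}w^r$ and $h_j(y)=\sum h_{j,r}y^r$. Then the expansion is $\sum_{r\ge0}(-1)^rr!\,\gamma_{j,r}h_{j,r}s^r$.*

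*Proof.* For large $n$, $c_{j,n}$ is a quasi-polynomial in $n$. So $L(\lambda)=\sum_nc_{j,n}n^{-\lambda}$ is a combination of shifted Hurwitz zeta functions and a Dirichlet polynomial. It grows polynomially in vertical strips, and its only poles are simple ones at positive integers.

The function $x\mapsto h_j(e^{i\theta}x)$ is smooth on $[0,\infty)$, and all its derivatives decay exponentially. Its Mellin transform therefore decays rapidly in vertical strips, with at most simple poles at the integers $-r\le0$.

Shifting the contour in the inversion formula gives an expansion. The coefficient of $s^r$ is $L(-r)h_{j,r}$ for $r\ge0$, and negative powers arise from the poles of $L$. Now apply the same argument to $e^{-y}$ in place of $h_j$. If $g_j$ is regular at $1$, this shows that $L$ is entire and $L(-r)=(-1)^rr!\,\gamma_{j,r}$. ∎

**Lemma 6.2.** *Let $F(u,w)$ be holomorphic and bounded for $|u|\le u_0$ and $w$ within distance $\delta$ of $\Sigma$. Let $J>d$ and $b=J/d-1$. Then $\sum_{u_\mathfrak p\le u_0}F_{>J}(u_\mathfrak p,s\log q_\mathfrak p)$ has an expansion $\sum_{r\ge0}a_rs^r$ with $a_r=O(r!\,(\delta b)^{-r})$.*

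*Proof.* We have $F_{>J}=O(|u|^{J+1})$ uniformly. Its $r$th Taylor coefficient in $w$ is thus $O(|u|^{J+1}\delta^{-r})$, uniformly in $r$. For fixed $\ell$, the remainder after $\ell$ terms is $O(|u|^{J+1}|w|^\ell)$ on $\Sigma$. Now sum over $\mathfrak p$, using
$$\sum_\mathfrak pu_\mathfrak p^{J+1}(\log q_\mathfrak p)^r\le r!\,b^{-r}P(1+1/d).\qquad∎$$

### 6.4 Case 2: $N_0(1)\ne0$

Let $\Phi(s)=\sum a_rs^r$ near $0$. The Borel transform
$$\mathcal B(y)=\sum_ra_r\frac{(2\pi iy)^r}{r!}$$
is entire. We compute it from (6.2) and find a pole.

**The remainder.** The poles of the functions $g_j(e^{-w})$ have the form $2\pi i\xi$. Here $\xi$ is a non-zero rational number of bounded denominator, and the poles are symmetric under $\xi\mapsto-\xi$. Call $(j,\xi)$ *active* if $j\ge1$ and $2\pi i\xi$ is a pole of $g_j(e^{-w})$. Active pairs exist. Let $y_0>0$ be the least value of $|\xi|j/d$ among them.

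The function $N_0(e^{-w})$ is bounded away from $0$ within some distance $\delta$ of $\Sigma$. So Lemma 6.2 applies to $G$, with $\delta$ and $u_0$ independent of $J$. The finitely many places with $u_\mathfrak p>u_0$ contribute a function holomorphic at $s=0$.

Choose $J$ so large that the second sum in (6.2) contributes to $\mathcal B$ a function holomorphic on $|y|<y_0+1$. Also let $J$ exceed $j$ for each of the finitely many active pairs that attain $y_0$.

**The main terms.** By Lemma 6.1, the $j$th term of (6.2) contributes $\sum_r\gamma_{j,r}h_{j,r}(-2\pi iy)^r$. Subtract from $g_j(e^{-w})$ its principal parts at all poles with $|\xi|\le\Xi$. For large $\Xi$, what remains contributes a function holomorphic on $|y|<y_0+1$. A term $(1-w/2\pi i\xi)^{-k}$ of a principal part contributes
$$\frac1{(k-1)!}\,\partial_x^{k-1}\bigl(x^{k-1}h_j(x)\bigr)\Big|_{x=-y/\xi}.$$
Hence, on $|y|<y_0$,
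$$\mathcal B(y)=\sum_{(j,\xi)}H_{j,\xi}(-y/\xi)+(\text{a holomorphic function}).\tag{6.3}$$
The sum runs over finitely many active pairs, including all that attain $y_0$. Each $H_{j,\xi}$ has exactly the same poles as $h_j$, because the highest derivative gives a pole of strictly highest order.

**A pole that does not cancel.** On $(0,y_0)$, the term indexed by $(j,\xi)$ has a pole exactly where $j/d-y/\xi$ is a pole of $P'$. Unless $\xi j/d=y_0$, this argument stays in a compact subset of $(0,\infty)$. Such terms have only finitely many poles on $(0,y_0)$.

For the remaining terms, the numbers $\xi>0$ are distinct and the argument is $(y_0-y)/\xi$. Let $\xi^*$ be the largest of these $\xi$. Put $y=y_0-\xi^*/\ell$ for a large prime $\ell$, so that the argument is $\xi^*/(\xi\ell)$.

By (6.1), a pole at this argument requires $r=(\varrho\xi/\xi^*)\ell$ to be an integer. Here $\varrho$ is $1$ or one of the finitely many real zeros of $\zeta_K$ in $(0,1)$. A fixed number in $(0,1)$ has an integer product with at most one prime. So for large $\ell$, the only possibility is $\xi=\xi^*$, $\varrho=1$, and $r=\ell$.

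This does give a pole, since $\mu(\ell)\ne0$. Thus exactly one term of (6.3) has a pole at $y$, a contradiction.

### 6.5 Case 3: $N_0(1)=0$

Let $w_1(u),\dots,w_k(u)$ be the zeros of $N(u,e^{-w})$ that tend to $0$ with $u$, counted with multiplicity. None is identically zero. Their Puiseux expansions give
$$w_i(u_\mathfrak p)=b_iq_\mathfrak p^{-\gamma_i}\bigl(1+O(q_\mathfrak p^{-\varepsilon})\bigr),\qquad b_i\ne0,\quad\gamma_i,\varepsilon>0.$$
Let $\gamma=\min\gamma_i$. We choose our ray to avoid the directions of the $b_i$ as well.

**Isolating the small zeros.** Let $S(u,w)=\sum_iw_i/(w-w_i)$. By Weierstrass preparation, $G-S$ is holomorphic near $(0,0)$. Away from $w=0$, both $G$ and $S$ are bounded near $\Sigma$ for small $u$. So Lemma 6.2 applies to $G-S$.

Fix $J>d$ and an integer $R$ with $R\gamma d>J$ and $R-1>1/\gamma$. The power sums $\pi_r=\sum_iw_i^r$ are holomorphic in $u$, and
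$$S_{>J}=\sum_{r=1}^{R-1}(\pi_r)_{>J}\,w^{-r}+\sum_i\frac{w_i^R}{w^{R-1}(w-w_i)}.$$
Summed over places of large norm, the first part gives a polynomial in $1/s$. Each of the finitely many other places contributes a meromorphic function to (6.2).

By (6.2) and Lemmas 6.1–6.2, the function
$$\Psi(s)=\sum_{\mathfrak p,i}\frac{s_{\mathfrak p,i}^R}{s^{R-1}(s-s_{\mathfrak p,i})},\qquad s_{\mathfrak p,i}=\frac{w_i(u_\mathfrak p)}{\log q_\mathfrak p},$$
therefore has an expansion. Here and below we sum only over places of large norm, so the directions of the $s_{\mathfrak p,i}$ stay away from our ray.

**The Mellin transform.** For $R-1<\operatorname{Re}\lambda<R$, termwise integration along the ray gives
$$\int_0^{e^{i\theta}\infty}\Psi(s)s^{\lambda-1}\,ds=-\frac\pi{\sin\pi\lambda}\,M(\lambda),\qquad M(\lambda)=\sum_{\mathfrak p,i}(-s_{\mathfrak p,i})^\lambda,$$
with arguments taken in $(\theta-\pi,\theta+\pi)$. The function $\Psi$ is $O(|s|^{-R})$ at infinity and has an expansion at $0$. So the integral, and with it $M$, continues meromorphically to $\operatorname{Re}\lambda<R$.

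Let $\lambda_0=1/\gamma$. Up to a function holomorphic on a half-plane containing $\lambda_0$, we have
$$M(\lambda)=\Bigl(\sum_{i:\,\gamma_i=\gamma}(-b_i)^\lambda\Bigr)D(\lambda),\qquad D(\lambda)=\sum_\mathfrak p\bigl(q_\mathfrak p^\gamma\log q_\mathfrak p\bigr)^{-\lambda}.$$
The first factor is entire and non-zero at $\lambda=0$. Hence $D$ is meromorphic near $\lambda_0$.

But $D$ is a general Dirichlet series with positive coefficients and abscissa of convergence $\lambda_0$. By Landau's theorem, it is singular at $\lambda_0$. The singularity is not a pole, because
$$D(\lambda_0)=\sum_\mathfrak p\frac1{q_\mathfrak p(\log q_\mathfrak p)^{\lambda_0}}$$
converges by Chebyshev's bound. This contradiction proves Theorem F. ∎

## 7 Open problems

Theorem F obstructs continuation at one point of the line $\operatorname{Re}s=\beta$. We do not know whether the obstruction extends along the line.

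**Question 7.1.** If $\Gamma$ is not a threshold graph, does $\zeta_{\Gamma,K}(s)$ have a vertical natural boundary?

The number $\rho(\Gamma)$ is the value of a linear program, while computing $\eta(\Gamma)$ is NP-hard [CPR]. By Theorem C, $\alpha^\circ(\Gamma)-1$ lies between the two.

**Question 7.2.** Is computing $\alpha(\Gamma)$ NP-hard?
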